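\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\bP}{\mathbf P}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\GG}{\mathcal G}
\newcommand{\uG}{\underline{\mathcal G}}
\newcommand{\Sch}[1]{\overline{\mathcal G}{}^{#1}}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\OO}{\mathcal O}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\sL}{\mathsf L}
\newcommand{\sV}{\mathsf V}
\newcommand{\bS}{\overline{S_0}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}

\begin{document}

\title{Zastava spaces and loop Grassmannians from the loop torus}
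\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Mirkovi\'c, Yang and Zhao that
recovers the zastava spaces, the semi-infinite variety $\bS$ and the loop
Grassmannian of a simply laced group from its Cartan matrix. The sections of
$\OO(1)$ on a zastava space are computed directly from the invariance of
$\OO(1)$ under loops in a maximal torus. The proof works over any field.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Let $G$ be a simply connected simple group of type ADE. Over a divisor made of
$n$ distinct colored points of a curve, the projective zastava space of $G$ is
a product of $n$ projective lines. By a theorem of Mirkovi\'c, Yang and Zhao
\cite[2.4.6]{MYZ}, the Cartan matrix determines how these lines collide, and
the loop Grassmannian of $G$ can be assembled from the collisions. Here we
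derive this theorem from one formula for the action of loops in a maximal
torus.

\subsubsection{The reconstruction theorem}
The family of products of lines lies in two ambient spaces. One is the
Beilinson--Drinfeld Grassmannian of $G$. The other is a projective bundle built
from the Cartan matrix $\ka$, which contains the family by the Segre embedding.
The theorem (\ref{statement}) says that the two closures coincide, and that two
successive limits of their fibers give $\bS$ and the whole loop Grassmannian.

\subsubsection{Method}
Let $w_1,\dots,w_n\in\A^1$ have colors $i_1,\dots,i_n$, and let $y_r$ be the
coordinate on the line at $w_r$. We show that the sections of $\OO(1)$ on the
zastava space are exactly the polynomials
\begin{equation}\label{tau}
\tau_f=\sum_{J\subseteq\{1,\dots,n\}} f(E_J)
\prod_{\substack{r,s\in J\\ r<s}}(w_r-w_s)^{\ka_{i_ri_s}}\prod_{r\in J}y_r .
\end{equation}
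Here $f$ is a regular function on the scheme of subdivisors, and $E_J$ is the
subdivisor indexed by $J$.

A loop $t$ in the torus preserves $\OO(1)$. If it is regular at $w_r$, it
multiplies $y_r$ by $\al_{i_r}(t(w_r))$. We use this twice. Loops with a pole
at $w_s$ produce the powers of $w_r-w_s$ in \eqref{tau}. Loops without poles
show that the functions $f$ which occur form an ideal, and this is the unit
ideal because $\OO(1)$ has no base points.

\subsubsection{Earlier work}
The construction comes from \cite{MYZ}, as does the plan of restricting
sections of $\OO(1)$ to the scheme of subdivisors. There, that scheme is first
identified with the torus fixed locus. The restricted line bundle is then found
from the theory of factorizable line bundles \cite{TZ}, and the sections are
compared by a general lemma on projective embeddings. The two uses of the torus
replace these three steps. They also supply a surjectivity statement for which
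the general lemma is not sufficient (remark \ref{ideal}).

Over $\mathbb C$, another route to the statement on zastava spaces passes
through Coulomb branches, by combining \cite{D} with \cite[Remark 3.7]{BFN}.
The construction is developed further in \cite{FMP} and \cite{Sh}. The latter
realizes shifts of divisors by torus loops, as we do in \ref{compatibility}.

The idea of producing sections by torus loops is due to Zhu
\cite[Proposition 2.1.1]{Z1}, who works in characteristic zero and uses the
irreducibility of Fock modules. Our argument with ideals is an elementary
substitute for this. The polynomials \eqref{tau} are the soliton tau functions
of the vertex operator construction \cite{FK}, and their coefficients appear in
the Feigin--Stoyanovsky model of the principal subspace \cite{FS}. These
results on representations are not used below.

\subsubsection{Contents}
Section \ref{recollections} recalls the two constructions, lists the standard
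facts that we quote and states the theorem. Section \ref{sections} identifies
the zastava spaces. Section \ref{limits} passes to the limits. Appendix
\ref{families} explains why one of the quoted facts holds in positive
characteristic as well.

\section{Recollections on loop Grassmannians and zastava spaces}
\label{recollections}

In \ref{grassmannians} we fix notation and state the quoted results. The
objects that appear in the theorem are defined in \ref{zastavas}.

\subsection{Loop Grassmannians}\label{grassmannians}

\subsubsection{Notation}
Let $G$ be a split, simple, simply connected and simply laced group over a
field $\kk$. All constructions commute with field extensions and all
identifications will be canonical, so we may assume that $\kk$ is algebraically
closed. Fix opposite Borel subgroups $TN$ and $TN^-$. Let $\al_i$, $i\in I$, be
the simple roots, $x_i:\mathbb G_a\to N$ their root subgroups and
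$\ka_{ij}=\langle\al_i,\check\al_j\rangle$. The simple coroots identify $\Z[I]$
with $X_*(T)$. The fundamental coweights $\check\omega_i$ are cocharacters of
the adjoint torus $T_{ad}$.

Let $\uG=G(\!(z)\!)/G[\![z]\!]$, with base point $L_0$. For dominant $\la$, the
Schubert variety $\Sch\la$ is the closure of $G[\![z]\!]z^\la L_0$. The orbit
$N[\![z]\!]z^\la L_0$ is dense in it, and the groups
$z^{-\la}N[\![z]\!]z^\la$ exhaust $N(\!(z)\!)$. So the reduced closure of
$S_0=N(\!(z)\!)L_0$ is the ind-scheme
\begin{equation}\label{S0}
\bS=\bigcup_{\la\ \mathrm{dominant}} z^{-\la}\,\Sch\la .
\end{equation}

\subsubsection{The global version}
Let $C$ be a smooth curve and $\al=\sum a_i\,i\in\N[I]$, and put $n=\sum a_i$.
Let $\HH^\al=\prod_i C^{(a_i)}$ be the space of colored divisors $D=(D_i)$ of
degree $\al$. We call $D$ \emph{regular} if $\sum D_i$ consists of $n$ distinct
points. For $C=\A^1$ we write $P_{D_i}$ for the monic equation of $D_i$, and
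$P_D=\prod P_{D_i}$.

The Beilinson--Drinfeld Grassmannian $\GG\to\HH^\al$ classifies $G$-torsors on
the formal neighborhood of $\sum D_i$ with a trivialization off this divisor.
A geometric fiber $\GG_D$ is a product of copies of $\uG$, one for each point
in the support, and $\GG_D\subseteq\GG_{D+D'}$. \emph{Loops} in $G$, meaning
maps from the punctured neighborhood, act on $\GG$ by changing the
trivialization. \emph{Arcs} in $T_{ad}$, meaning maps from the neighborhood
itself, act by conjugation and fix $L_0$.

\subsubsection{Quoted results}\label{facts}
Take $C=\A^1$. The following facts hold for every simple simply connected
group, whether simply laced or not.
\begin{itemize}
\item[(F1)] The ind-scheme $\uG$ is the union of the varieties $\Sch\la$. Its
Picard group is $\Z$. For a long root $\theta$, the ample generator $\OO(1)$
has degree one on the closure of the line $\{x_\theta(y/z)L_0\}$. See
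\cite{Fa} and \cite[\S2.4]{Z2}.
\item[(F2)] On each $\Sch\la$, the bundle $\OO(1)$ is very ample and has no
higher cohomology. See \cite{Ma,Li}, and \cite{Fa,PR} for the comparison with
Kac--Moody Schubert varieties.
\item[(F3)] There is a line bundle $\LL$ on $\GG$ whose restriction to each
geometric fiber is the exterior product of the bundles $\OO(1)$. See
\cite[Theorem 17]{Fa} and \cite[Proposition 3.1.16]{Z2}.
\item[(F4)] Let $Y^\la\subset\GG$ be the closure of the family of products
$\prod_{a\in D}\Sch\la$ over regular $D$. Then $Y^\la$ is flat and projective
over $\HH^\al$. If $\sum D_i=\sum n_a[a]$, its scheme-theoretic fiber at $D$ is
$\prod_a\Sch{n_a\la}$. See \cite[Proposition 1.2.4]{Z1}, \cite[\S2.2]{DFF} and
appendix \ref{families}.
\end{itemize}

\subsection{Two kinds of zastava spaces}\label{zastavas}

\subsubsection{Zastava spaces of the group}
Let $z$ be a local coordinate vanishing at $a\in C$. The \emph{particle} of
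color $i$ at $a$ is the projective line
\[
\{x_i(y/z)L_0\}\ \cup\ \{\check\al_i(z)^{-1}L_0\}\ \subset\ \uG ,
\]
where the added point is $y=\infty$. It is the intersection of $\bS$ with the
closure of the $N^-(\!(z)\!)$-orbit of that point \cite{FM,MV}. Its affine part
is canonically $\OO_C(a)/\OO_C=T_aC$.

Let $X^{reg}$ be the family over the regular divisors whose fiber at $D$ is the
product of the particles at the colored points of $D$. The zastava space
$Z^\al(G)$ is the closure of $X^{reg}$ in $\GG$ \cite[2.4.5]{MYZ}. It is
integral, and projective over $\HH^\al$.

\subsubsection{Zastava spaces of the Cartan matrix}\label{local}
Put $\QQ'_{ii}=1$ and $\QQ'_{ij}=\ka_{ij}$ for $i\ne j$, and fix an order on
$I$. Let $\Delta_{ii}$ be the divisor of the discriminant of $D_i$, and
$\Delta_{ij}$ that of the resultant of $D_i$ and $D_j$. On the space of colored
divisors consider the local line bundle
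\[
\sL=\widetilde\omega\Big(-\sum_{i\le j}\QQ'_{ij}\Delta_{ij}\Big),
\]
where $\widetilde\omega$ is the norm of $\omega_C$ along the universal divisor.
At a regular divisor $E$ we have $\sL_E=\bigotimes_{a\in E}T^*_aC$.

Let $F$ be the scheme of pairs of colored divisors $E\le D$ with $D\in\HH^\al$.
It is the disjoint union of the spaces $\HH^\beta\times\HH^{\al-\beta}$, and it
is finite flat over $\HH^\al$. Pull $\sL$ back along $(E,D)\mapsto E$ and push
it forward to a vector bundle $\sV$ on $\HH^\al$. For regular $D$,
\[
\sV_D=\bigoplus_{E\le D}\sL_E=\bigotimes_{a\in D}(\kk\oplus T_a^*C).
\]
So the Segre map embeds the same family $X^{reg}$ into
$\bP(\sV)=\operatorname{Proj}\operatorname{Sym}\sV$. Its closure there is
$Z^\al(I,-\QQ')$ \cite[2.4.2]{MYZ}.

For $C=\A^1$ we trivialize $\omega_C$ by $dz$. List the points $w_r$ of a
divisor $E$ in the order of their colors $i_r$, and write
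$\ka_{rs}=\ka_{i_ri_s}$. Then $\sL$ is generated by the rational function
\[
\delta(E)=\prod_{r<s}(w_r-w_s)^{\ka_{rs}},
\]
and the global sections of $\sV$ are the rational functions $f\delta$ with
$f\in\OO(F)$.

\begin{remark}
The factor $\widetilde\omega$ is not written in \cite{MYZ}. It disappears when
$\omega_C$ is trivialized, for instance on a one-dimensional group or on the
disc. In general it is needed. For $C=\PP^1$ and $n=1$, the space $Z^\al(G)$ is
the Hirzebruch surface $\mathbb F_2$, while omitting $\widetilde\omega$ would
give $\PP^1\times\PP^1$.
\end{remark}

\subsubsection{Growth and shift}\label{growth}
Let $C=\A^1$. For colored divisors $E$ and $D'$ with points $w_r$ and $w_s$,
put $\langle E,D'\rangle=\prod_{r,s}(w_r-w_s)^{\ka_{rs}}$. Then
$\delta(E+D')=\pm\,\delta(E)\delta(D')\langle E,D'\rangle$, where the sign
depends only on the degrees. The closed embeddings $E\mapsto E$ and
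$E\mapsto E+D'$ of $F_D$ into $F_{D+D'}$ therefore give two families of
surjections $\sV_{D+D'}\to\sV_D$,
\[
g\longmapsto g(E)\qquad\text{and}\qquad
g\longmapsto \frac{g(E+D')}{\delta(D')\,\langle E,D'\rangle}.
\]
The corresponding embeddings $\bP(\sV_D)\to\bP(\sV_{D+D'})$ are the
\emph{growth} and the \emph{shift} by $D'$. We will see in \ref{compatibility}
that they preserve zastava spaces.

The ind-scheme $S(I,-\QQ')$ is the colimit, along growth maps, of the fibers of
$Z^\al(I,-\QQ')$ at the divisors $\al[0]$. An element $\gamma\in\N[I]$ acts on
it as the shift by $\gamma[0]$, and
\[
\GG(I,-\QQ')=\Z[I]\times_{\N[I]}S(I,-\QQ').
\]
These are the definitions of \cite[2.4.4]{MYZ}, with the maps written out. At a
point of another curve one uses a local coordinate.

\subsubsection{The reconstruction theorem}\label{statement}

\begin{theorem}[Mirkovi\'c--Yang--Zhao]
\textup{(a)} For every smooth curve $C$ and every $\al\in\N[I]$, the identity
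of $X^{reg}$ extends uniquely to an isomorphism
$Z^\al(I,-\QQ')\cong Z^\al(G)$ over $\HH^\al$. These isomorphisms respect the
locality structures.

\textup{(b)} They identify the ind-scheme $S(I,-\QQ')$ with $\bS$, and
$\gamma\in\N[I]$ acts as $z^{-\gamma}$.

\textup{(c)} They identify the ind-scheme $\GG(I,-\QQ')$ with $\uG$.
\end{theorem}

The form of (b) and (c) in which the point is allowed to move is corollary
\ref{BD}.

\section{Sections of $\OO(1)$ and the loop torus}\label{sections}

In \ref{action} we describe how the torus acts on the generic fiber and on
$\LL$. In \ref{restriction} we use this to find all sections of $\LL$ and to
prove part (a) of the theorem.

\subsection{The action of the torus}\label{action}

\subsubsection{Reduction to the affine line}
Both spaces in (a) are reduced and separated, and $X^{reg}$ is dense in both.
So the isomorphism is unique if it exists, it respects locality, and its
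existence is a local question on $\HH^\al$.

Near a given divisor, choose a function $z$ on $C$ that is \'etale along the
support and injective on it. For nearby $D$, it identifies the formal
neighborhood of $D$ with that of $z(D)\subset\A^1$. Hence $D\mapsto z(D)$ is
\'etale, and $\GG$, $\sV$ and $X^{reg}$ are pulled back along this map. Closure
commutes with \'etale pull back. So from now on $C=\A^1$, and $\HH^\al$ is an
affine space. We write $Z=Z^\al(G)$.

\subsubsection{The generic cube}
Numbering the points of $D$ gives a finite flat cover $\A^n\to\HH^\al$, with
function field $K=\kk(w_1,\dots,w_n)$. The fiber of $Z$ over $K$ is the
\emph{cube} $X=(\PP^1_K)^n$, whose $r$-th factor consists of the points
$x_{i_r}(y_r/(z-w_r))L_0$ and their limit.

Let $t$ be a loop in $T$ that is regular at $w_r$, or an arc in $T_{ad}$. It
sends $x_{i_r}(\phi)L_0$ to $x_{i_r}(\al_{i_r}(t)\phi)L_0$, and only the polar
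part of $\phi$ matters. So $t$ acts on the $r$-th factor by
\begin{equation}\label{scale}
y_r\longmapsto\al_{i_r}(t(w_r))\,y_r .
\end{equation}

For a colored divisor $E$ put $t_E=\prod_i\check\al_i(P_{E_i})^{-1}$. For
$J\subseteq\{1,\dots,n\}$, let $E_J\le D$ consist of the points $w_s$ with
$s\in J$. By \eqref{scale}, the loop $t_{E_J}$ maps the face
$\{y_s=0,\ s\in J\}$ of the cube onto the face $\{y_s=\infty,\ s\in J\}$, and
it acts on the other coordinates by
\begin{equation}\label{face}
y_r\longmapsto y_r\prod_{s\in J}(w_r-w_s)^{-\ka_{rs}} .
\end{equation}
The points $e_J=t_{E_J}L_0$ are the vertices of the cube.

\subsubsection{Invariance of $\LL$}\label{invariance}

\begin{lemma}
Let $\la$ be the sum of the positive coroots.

\textup{(a)} $Z$ is contained in $Y=P_D^{-\la}\,Y^\la$.

\textup{(b)} $\LL$ is very ample on $Z$ relative to $\HH^\al$.

\textup{(c)} Let $B$ be an open subset of an affine space with a map to
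$\HH^\al$. Let $t$ be a loop in $T$ or an arc in $T_{ad}$, defined over $B$.
Then $t^*\LL\cong\LL$ on $Z_B$.
\end{lemma}

\begin{proof}
Since $x_i(y/z)\in z^{-\la}N[\![z]\!]z^\la$, the cube lies in $Y$. Hence so
does its closure, which is (a).

By (F4), $Y$ is flat and projective, and its fibers are translates of products
of Schubert varieties. Any automorphism of $\uG$ fixes the ample generator of
the Picard group. So by (F2), $\LL$ is very ample without higher cohomology on
each fiber of $Y$, and (b) follows by base change. For the same reason,
$t^*\LL\otimes\LL^{-1}$ is trivial on each fiber of $Y_B$. These fibers are
integral, so by the seesaw theorem this bundle comes from
$\operatorname{Pic}B=0$.
\end{proof}

\subsection{Restriction to subdivisors}\label{restriction}

\subsubsection{Sections on the cube}
The Abel--Jacobi map $F\to\GG$, $(E,D)\mapsto t_EL_0$, sends $E_J$ to $e_J$.
The scheme $F$ is reduced and the points $E_J$ are dense in it, so the map
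lands in $Z$. As $F$ is a disjoint union of affine spaces, the pull back of
$\LL$ to $F$ has a generator $\ell$.

All roots of $G$ are long, so (F1) and (F3) give $\LL|_X\cong\OO(1,\dots,1)$.
The sections of this bundle have the basis $y_J=\prod_{r\in J}y_r$, and $y_J$
is the only basis element that does not vanish at $e_J$. Thus
\[
\ell(E_J)=d_J\,y_J(e_J)\qquad\text{for some } d_J\in K^\times .
\]
We normalize the isomorphism $\LL|_X\cong\OO(1,\dots,1)$ by $d_\emptyset=1$,
which makes it unique. A section of $\LL$ on $Z$ whose pull back to $F$ is
$f\ell$ restricts to the cube as
\begin{equation}\label{expand}
\sum_J f(E_J)\,d_J\,y_J .
\end{equation}
Since $Z$ is integral, the section is determined by $f$. So $\Gamma(Z,\LL)$ is
identified with an $\OO(\HH^\al)$-submodule $W\subseteq\OO(F)$. It remains to
find the coefficients $d_J$ and the module $W$.

\subsubsection{Loops with a pole}\label{poles}

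\begin{proposition}
After rescaling $\ell$ by a constant on each component of $F$, we have
$d_J=\delta(E_J)$ for all $J$.
\end{proposition}

\begin{proof}
Write $a\doteq b$ when $a/b\in\kk^\times$. Over $\A^n$, the vertex $e_J$
extends to the section $t_{E_J}L_0$ of $Z_{\A^n}$. Along this section $\LL$ is
generated by $\ell$, and a generator is unique up to $\kk^\times$.

Fix $s$. The particle at $w_s$ gives a map $\PP^1\times\A^n\to Z_{\A^n}$ that
joins the sections $e_\emptyset$ and $e_{\{s\}}$. The pull back of $\LL$ is
$\OO(1)$, and the two standard sections of $\OO(1)$ generate it at the two
ends. Over $K$ they are $b$ and $b\,y_s$ for some $b\in K^\times$. Hence
$d_{\{s\}}\doteq b\doteq d_\emptyset=1$.

Now let $t=\check\al_{i_s}(z-w_s)^{-1}$, and choose an isomorphism
$t^*\LL\cong\LL$ on $Z_{\A^n}$ by lemma \ref{invariance}(c). On the face
$y_s=0$, such an isomorphism is unique up to a scalar. So by \eqref{face} there
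is $c\in K^\times$ such that
\[
t^*(y_Jy_s)=c\prod_{r\in J}(w_r-w_s)^{-\ka_{rs}}\;y_J
\qquad\text{for all } J\not\ni s .
\]
Over all of $\A^n$, the loop $t$ carries the section $e_J$ to the section
$e_{J\cup\{s\}}$. The isomorphism therefore matches their generators:
\[
c\prod_{r\in J}(w_r-w_s)^{-\ka_{rs}}\;d_{J\cup\{s\}}\ \doteq\ d_J .
\]
Taking $J=\emptyset$ gives $c\doteq1$. Induction on $|J|$ then gives
$d_J\doteq\delta(E_J)$.

A permutation of points of the same color carries $d_J$ and $\delta(E_J)$ to
their counterparts for the permuted set, since our normalization is unique. So
the constant $d_J/\delta(E_J)$ depends only on the degree of $E_J$, that is, on
the component of $F$.
\end{proof}

\subsubsection{Loops without poles}\label{ideal}

\begin{proposition}
$W=\OO(F)$.
\end{proposition}

\begin{proof}
Fix $i\in I$ and $u\in\kk$. Over the open set
$B=\{P_D(u)\ne0\}\subseteq\HH^\al$, the element $t=\check\omega_i(u-z)$ is an
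arc in $T_{ad}$. By \eqref{scale} it multiplies $y_r$ by $u-w_r$ when $i_r=i$,
and it fixes the other coordinates. So it preserves the cube, and hence $Z_B$.

Choose an isomorphism $t^*\LL\cong\LL$ on $Z_B$. Multiplying by a unit on $B$,
we make it the identity along the fixed section $L_0$. Then $t^*$ is an
operator on $\Gamma(Z_B,\LL)$ which acts on the cube by the above substitution.
It multiplies $y_J$ by $\prod_{r\in J,\ i_r=i}(u-w_r)$. In terms of
\eqref{expand}, it multiplies $f$ by the function $(E,D)\mapsto P_{E_i}(u)$.

Localize at a closed point of $\HH^\al$. This point lies in $B$ for all but
finitely many $u$. By interpolation, the localization of $W$ is stable under
multiplication by every coefficient of every $P_{E_i}$. These coefficients
generate $\OO(F)$ over $\OO(\HH^\al)$, because
$(E,D)\mapsto((P_{E_i})_i,D)$ is a finite monomorphism, hence a closed
embedding. Therefore $W$ is an ideal. It has no zeros on $F$, since $\LL$ is
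generated by its sections on $Z$. So it is the unit ideal.
\end{proof}

\begin{remark}
In the arXiv version of \cite[2.4.3]{MYZ}, this surjectivity is deduced from
the very ampleness of $\LL$ and the finite flatness of $F$. These properties
alone do not imply it, even when restriction is generically bijective. For
example, take three disjoint sections of $\PP^2\times\A^1\to\A^1$ that are
collinear only over $0$.
\end{remark}

\subsubsection{Proof of part \textup{(a)}}
By the two propositions, the sections of $\LL$ on $Z$ are exactly the
polynomials $\tau_f=\sum_Jf(E_J)\delta(E_J)\,y_J$ with $f\in\OO(F)$. So
$f\delta\mapsto\tau_f$ is an isomorphism
$\Gamma(\HH^\al,\sV)\cong\Gamma(Z,\LL)$. By lemma \ref{invariance}(b), it
defines a closed embedding $Z\to\bP(\sV)$.

On the cube, this embedding pulls a section $g$ of $\sV$ back to
$\sum_Jg(E_J)\,y_J$. This is the Segre map of \ref{local}. Since $Z$ is
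integral, its image is the closure of the Segre family, which is
$Z^\al(I,-\QQ')$. \qed

\begin{example}
For $SL_3$ and one point of each color, a basis of sections is $v_0=1$,
$v_1=y_1$, $v_2=y_2$, $v_3=y_1y_2/(w_1-w_2)$. The zastava space is the family
of quadrics $v_1v_2=(w_1-w_2)v_0v_3$.
\end{example}

\section{From zastava spaces to loop Grassmannians}\label{limits}

We now use part (a) to identify the two kinds of zastava spaces. We first match
the transition maps and then compute the limits. Let $Z_\al\subset\uG$ be the
scheme-theoretic fiber of $Z^\al(G)$ at $\al[0]$.

\subsubsection{Growth and shift inside the loop Grassmannian}
\label{compatibility}

\begin{lemma}
Growth and shift by $D'$ map $Z_D$ into $Z_{D+D'}$. Growth is induced by the
inclusion $\GG_D\subseteq\GG_{D+D'}$, and shift is this inclusion followed by
$t_{D'}$.
\end{lemma}

\begin{proof}
Let $D'$ vary over $\HH^\gamma$. The scheme $Z^\al(G)\times\HH^\gamma$ is
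integral, so it is enough to check all of this for generic $D$ and $D'$. A
point $y$ of the cube of $D$ corresponds to the functional
$g\mapsto\sum_Jg(E_J)\,y_J$. By the formulas in \ref{growth}, growth sends it
to the point $(y,0)$ of the cube of $D+D'$. Shift sends it, up to a scalar, to
\[
g\longmapsto\sum_J g(E_J+D')\,\langle E_J,D'\rangle^{-1}y_J .
\]
This is the point with coordinates $y_r\prod_{s\in D'}(w_r-w_s)^{-\ka_{rs}}$ at
the points of $D$ and $\infty$ at the points of $D'$. By \eqref{face} it equals
$t_{D'}(y,0)$.
\end{proof}

\subsubsection{The union of central fibers}\label{union}

\begin{proposition}
$\bigcup_\al Z_\al=\bS$ as ind-schemes.
\end{proposition}

\begin{proof}
Lemma \ref{invariance}(a) and (F4) give
$Z_\al\subseteq z^{-n\la}\,\Sch{n\la}$ as schemes. By \eqref{S0}, it remains to
show that each variety $z^{-\mu}\,\Sch\mu$ lies in some $Z_\al$. Its generic
point lies in $S_0$, and $Z_\al$ is closed. So, after enlarging $\kk$, it
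suffices to show that each point of $N(\kk[z,z^{-1}])L_0$ lies in some $Z_\al$.

The structure constants of $G$ are $\pm1$, so the group $N(\kk[z,z^{-1}])$ is
generated by the elements $x_i(h/z^c)$ with $h\in\kk[z]$ and $c\ge0$. Since
$L_0\in Z_0$, it is enough to prove that
\begin{equation}\label{root}
x_i(h/z^c)\,Z_\al\ \subseteq\ Z_{\al+(c+n)i}.
\end{equation}

Let $D\in\HH^\al$, let $D'$ have color $i$ and degree $c+n$, and put
$\phi=hP_D/P_{D'}$. Suppose first that $D+D'$ is regular. At a point of $D$ the
function $\phi$ vanishes, so the commutator of $x_i(\phi)$ with
$x_{i_r}(y_r/(z-w_r))$ is regular there. Hence $x_i(\phi)$ fixes the particle
at that point. At a point of $D'$ the function $\phi$ has at most a simple
pole, so $x_i(\phi)$ moves $L_0$ within the particle of color $i$. Thus
$x_i(\phi)Z_D\subseteq Z_{D+D'}$ for regular $D+D'$, and by density for all $D$
and $D'$. When both divisors are concentrated at $0$ we have $\phi=h/z^c$,
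which gives \eqref{root}.
\end{proof}

\subsubsection{Proof of parts \textup{(b)} and \textup{(c)}}
Since $t_{\gamma[0]}=z^{-\gamma}$, part (b) follows from lemma
\ref{compatibility} and proposition \ref{union}. The map
$(\mu,x)\mapsto z^{-\mu}x$ then identifies $\Z[I]\times_{\N[I]}\bS$ with the
directed union $\bigcup_\mu z^{-\mu}\,\bS\subseteq\uG$. By \eqref{S0} this
union contains every Schubert variety, so by (F1) it is $\uG$. \qed

\subsubsection{The Beilinson--Drinfeld form}\label{BD}
In \ref{growth} one can replace the point $0$ by the universal divisor $A$ over
a symmetric power of $\A^1$, and $\al[0]$ by $\al[A]=(a_iA)_i$. The two limits
then become spaces over this symmetric power.

\begin{corollary}
These spaces are $\bigcup_\mu P_A^{-\mu}\,Y^\mu$ and $\bigcup_\mu Y^\mu$, the
Beilinson--Drinfeld versions of $\bS$ and $\uG$.
\end{corollary}

\begin{proof}
Lemma \ref{compatibility} was proved in families, and
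$t_{\gamma[A]}=P_A^{-\gamma}$. By (F4), the pull back of $Y^\la$ along
$A\mapsto\al[A]$ is flat and generically equal to $Y^{n\la}$, so it equals
$Y^{n\la}$. Thus $Z_{\al[A]}\subseteq P_A^{-n\la}\,Y^{n\la}$. The rest of the
argument is unchanged, with $P_A$ in place of $z$ and $Y^\mu$ in place of
$\Sch\mu$.
\end{proof}

\appendix
\section{Schubert varieties in families}\label{families}

The references for (F4) work over $\mathbb C$. We recall the standard
derivation, which is valid in every characteristic. It uses the theorem that a
Demazure resolution $\pi$ of an affine Schubert variety of a simply connected
group satisfies $R\pi_*\OO=\OO$ (\cite[Theorem 8]{Fa}, \cite{PR}).

Let $m_c$ be the convolution map from the twisted product of $c$ copies of
$\Sch\la$ to $\Sch{c\la}$. Repeating a reduced word for $z^\la$ $c$ times gives
a reduced word for $z^{c\la}$. The corresponding Demazure resolution factors as
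$m_c\circ\nu$. Here $\nu$ is a composite of $c$ maps, each locally the product
of a Demazure resolution of $\Sch\la$ with an identity map. Hence
$R\nu_*\OO=\OO$, and therefore $Rm_{c*}\OO=\OO$.

We may check (F4) after the faithfully flat base change $\A^n\to\HH^\al$, which
commutes with closure. Let $\widetilde Y$ classify chains of $n$ modifications
of the trivial torsor, where the $r$-th one is at $w_r$ and is bounded by
$\la$. This is an iterated fibration over $\A^n$ with fibers $\Sch\la$, so it
is integral, flat and proper. The last torsor of the chain defines a surjection
$m:\widetilde Y\to Y^\la$.

On each fiber, $m$ is a product of maps $m_{n_a}$. By base change, the derived
restriction of $Rm_*\OO$ to that fiber is the structure sheaf of
$\prod_a\Sch{n_a\la}$. So $Rm_*\OO$ is a sheaf, it is flat over $\A^n$, and it
has these fibers. The injection $\OO_{Y^\la}\to m_*\OO$ is surjective on every
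fiber, so it is an isomorphism by Nakayama's lemma. This proves (F4).

\end{document}
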